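\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand\bb{\mathfrak b}
\newcommand\cc{\mathfrak c}
\renewcommand\gg{\mathfrak g}
\newcommand\hh{\mathfrak h}
\newcommand\lf{\mathfrak l}
\newcommand\nn{\mathfrak n}
\newcommand\pp{\mathfrak p}
\newcommand\CH{\mathcal H}
\newcommand\CI{\mathcal I}
\newcommand\CJ{\mathcal J}
\newcommand\CO{\mathcal O}
\newcommand\CZ{\mathcal Z}
\newcommand\ZZ{\mathbb Z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
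\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Modality of Parabolic Subgroups]
{The Modality of Parabolic Subgroups and Cocharacters of Height Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a parabolic subgroup of a simple algebraic group in characteristic
zero. The modality of $P$ is the largest number of parameters in a family of
$P$-orbits on the Lie algebra of its unipotent radical. We determine it for
every parabolic subgroup of every exceptional group. In types $B_n$, $C_n$ and
$D_n$, the last with $n \not\equiv 1 \bmod 6$, we determine it for an explicit
class of parabolic subgroups whose proportion tends to $1$ as $n$ grows.
The main tool is a uniform upper bound attached to each cocharacter of height
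at most $6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a simple algebraic group over an algebraically closed field $k$ of
characteristic zero. Let $P$ be a parabolic subgroup of $G$ with Levi subgroup
$L$, and write $\pp_u$ for the Lie algebra of the unipotent radical of $P$.

By a theorem of R.W.~Richardson \cite{Ri}, $P$ has a dense orbit on $\pp_u$.
Its complement usually contains infinitely many orbits, and the
\emph{modality} $\md P$ is the largest number of parameters on which a family
of them depends. The problem of finding $\md P$ goes back to H.~B\"urgstein and
W.H.~Hesselink \cite{BH} for Borel subgroups, and to V.L.~Popov and G.~R\"ohrle
\cite{PR} in general. The parabolic subgroups of modality zero were classified
by L.~Hille and R\"ohrle \cite{HR} in the classical types and by U.~J\"urgens
and R\"ohrle \cite{JR} in the exceptional types. R\"ohrle \cite{Ro1} gave lower
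bounds which are quadratic in the rank. Outside type $A$, the exact positive
values known to us concern groups of small rank and come mostly from machine
calculations, see \cite{BH}, \cite{JR} and \cite{GMR}. The last of these papers
treats Borel subgroups up to rank $8$, but does not reach $E_8$.

We solve the problem for all exceptional groups, and for most parabolic
subgroups of the symplectic and orthogonal groups. Let $N(L)$ be the number of
positive roots of $L$, and define $m(G)$ by Table \ref{t:m}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Type of $G$ & $B_n$, $C_n$ & $D_n$ & $G_2$ & $F_4$ & $E_6$ & $E_7$ & $E_8$\\
\hline
$m(G)$ & $\lfloor n(n-1)/6\rfloor$ & $\lfloor n(n-2)/6\rfloor$
& $1$ & $4$ & $5$ & $10$ & $20$\\
\hline
\end{tabular}
\medskip
\caption{The integers $m(G)$.}\label{t:m}
\end{table}

\noindent
For $G$ exceptional we prove that
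\begin{equation}\label{e:main}
\md P = \max\{m(G) - N(L),\, 0\},
\end{equation}
unless $L$ lies in one of eight conjugacy classes. For those classes we also
find the value, which is $1$, $2$ or $3$ (Theorem \ref{thm:exc}). In types
$B_n$, $C_n$ and $D_n$ we prove \eqref{e:main} whenever the factors of $L$ can
be collected into four groups of prescribed sizes, close to $n/6$, $n/3$, $n/3$
and $n/6$ (Theorem \ref{thm:class}). Almost all parabolic subgroups satisfy
this condition when $n$ is large. In type $D_n$ with $n \equiv 1 \bmod 6$ our
upper and lower bounds differ by one. So the classical case is not completely
settled here, and we give no formula in type $A$; see Subsection \ref{sub:open}.

The lower bounds are dimension counts of the kind used in \cite{Ro1}. The
difficulty lies in the upper bounds, since the algorithms cited above run
through the orbits of one group at a time. We bound all families of orbits at
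once. A covector to a family is extended to a $\Lie G$-valued polynomial on the
plane which is nilpotent along the cusp $x^2 = y^3$. A residue argument shows
that the covector is zero if the invariants of this polynomial vanish to high
enough order at the origin. This is an analogue of the isotropy of the global
nilpotent cone, due to G.~Laumon \cite{La} (see also \cite{Gi}). The equation of
the cusp has weighted degree $6$, and for this reason a cocharacter of height
at most $6$ singles out a large linear space of polynomials to which the
argument can be applied. The same exponents govern invariant subspaces of
nilpotent operators, by work of D.~Kussin, H.~Lenzing and H.~Meltzer \cite{KLM}.

Section \ref{s:prelim} contains the lower bounds, a proof that $\md P$ depends
only on $L$, and the residue lemma. In Section \ref{s:main} we establish the
general upper bound (Theorem \ref{thm:upper}) and apply it to the classical and
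to the exceptional groups. No machine calculation is involved.
Section \ref{s:appl} has some consequences and describes the cases left open.

Standard facts on Levi subgroups and nilpotent orbits can be found in
\cite{Ca}. Simple roots are numbered as in \cite{Bo}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
Unless stated otherwise, $G$ is a connected reductive group over $k$. Lie
algebras are denoted by the corresponding gothic letters. We fix a maximal
torus $T$ and a Borel subgroup $B \supseteq T$, with roots $\Psi$, positive
roots $\Psi^+$, simple roots $\alpha_i$ and fundamental coweights $\varpi_i$.
A parabolic subgroup $P$ is \emph{standard} if it contains $B$. Its Levi
subgroup $L$ is then taken to contain $T$, and $\Psi(\pp_u)$ is the set of
roots of $\pp_u$.

A cocharacter $\nu$ of $T$ defines a grading $\gg = \bigoplus_i \gg(i,\nu)$.
The \emph{height} $\htt(\nu)$ is the largest $i$ with $\gg(i,\nu) \neq 0$.
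The adjoint quotient is $\chi = (\chi_1, \ldots, \chi_\ell) : \gg \to k^\ell$,
where the $\chi_i$ are homogeneous generators of $k[\gg]^G$ of degrees $d_i$.

\subsection{Modality}
Let $R$ be a connected linear algebraic group, $V$ an $R$-module and
$X \subseteq V$ an $R$-stable constructible subset. If $X_j$ is the union of the
orbits of dimension $j$ in $X$, then
\[
\md(R:X) := \max_{X_j \neq \varnothing}\, (\dim X_j - j),
\]
cf.\ \cite{Vi2}. We set $\md P := \md(P:\pp_u)$. This number is unchanged on
passing to the adjoint quotient of $G$, so we may treat coweights as
cocharacters. If $P \subseteq Q$ are parabolic, then $\md Q \leqslant \md P$,
because a larger group acts on a smaller space.

The variety of pairs $(Y,v) \in \Lie R \times V$ with $Y \cdot v = 0$ has
dimension $\dim R + \md(R:V)$. The kernels of $Y$ on $V$ and on $V^*$ have
equal dimension, so projection to $\Lie R$ yields the familiar equality
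$\md(R:V) = \md(R:V^*)$. In particular,
\begin{equation}\label{e:dual}
\md P = \md(P:\gg/\pp)
= \dim\{(Y,Z) \in \pp \times \gg/\pp \mid Y \cdot Z = 0\} - \dim P.
\end{equation}

The next lemma and its corollary are well known, cf.\ \cite{Vi1}, \cite{Ro2}.

\begin{lem}\label{lem:torus}
Let $S$ be a torus in $R$, let $V'$ be a weight space of $S$ in $V$, and put
$C = C_R(S)$. Then $\md(C:V') = \md(R:R\cdot V')$.
\end{lem}

\begin{proof}
For $v \in V'$, comparison of weights gives
$(\Lie R \cdot v) \cap V' = \Lie C \cdot v$. So $R\cdot v \cap V'$ is a finite
union of $C$-orbits. Partition $V'$ into finitely many irreducible locally
closed $C$-stable sets $\CZ$ on which $j = \dim C\cdot v$ and
$j' = \dim R\cdot v$ are constant. The fibres of $R \times \CZ \to R\cdot\CZ$
have dimension $\dim R - j' + j$. Hence $\dim R\cdot\CZ - j' = \dim \CZ - j$,
and we take the maximum over $\CZ$.
\end{proof}

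\begin{cor}\label{cor:levi}
If $P$ is standard and $H$ is any Levi subgroup of $G$ containing $T$, then
$\md P \geqslant \md(P \cap H)$.
\end{cor}

\subsection{Lower Bounds}

\begin{prop}\label{prop:lower}
Let $G$ be of one of the types in Table \ref{t:m}. Then
$\md P \geqslant m(G) - N(L)$.
\end{prop}

\begin{proof}
Let $P$ be standard and let $\mu$ be a dominant coweight. Lemma \ref{lem:torus},
applied to the action of $C_P(\mu)$ on $\pp_u \cap \gg(1,\mu)$, gives
\[
\md P \geqslant \dim(\pp_u \cap \gg(1,\mu)) - \dim C_P(\mu)
\geqslant \dim \gg(1,\mu) - \dim C_B(\mu) - N(L).
\]
Indeed, on passing from $B$ to $P$ we lose $1$ for each positive root of $L$
of degree $0$ or $1$. It remains to find $\mu$ with
$\dim \gg(1,\mu) - \dim C_B(\mu) = m(G)$.

For $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ take $\varpi_2$, $\varpi_2$, $\varpi_4$,
$\varpi_5$, $\varpi_2$. The differences are $4-3$, $12-8$, $18-13$, $30-20$ and
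$56-36$. In the classical types we use the usual coordinates, with exponents
denoting multiplicities that add up to $n$.
\begin{itemize}
\item[$B_n$:] Take $\mu = (2^a,1^b,0^c)$ with $a = \lfloor (n+2)/6\rfloor$ and
$b = \lceil n/2\rceil$. The difference is
$ab + b(2c+1) - \binom{a+1}2 - \binom{b+1}2 - c(c+1)$.
\item[$C_n$:] Take $\mu = ((3/2)^a,(1/2)^b)$ with $a = \lfloor n/3\rfloor$.
The difference is $ab - \binom{a+1}2$.
\item[$D_n$:] Take $\mu = (2^a,1^b,0^c)$ with $a = \lfloor (n+3)/6\rfloor$ and
$b = \lfloor n/2\rfloor$. The difference is
$ab + 2bc - \binom{a+1}2 - \binom{b+1}2 - c^2$.
\end{itemize}
Substitution for each residue of $n$ modulo $6$ gives $m(G)$.
\end{proof}

\subsection{Associated Parabolic Subgroups}

\begin{prop}\label{prop:assoc}
If $P$ and $P'$ have a common Levi subgroup $L$, then $\md P = \md P'$.
\end{prop}

\begin{proof}
Let $X_P = G \ast_P \pp$ and let $f_P : X_P \to \gg$ be the proper map
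$g \ast Y \mapsto \Ad(g)Y$. The kernel of $df_P$ at $1 \ast Y$ is isomorphic to
the kernel of $Y$ on $\gg/\pp$. By \eqref{e:dual}, the union of all kernels of
$df_P$ has codimension $\dim G - \md P$ in the tangent bundle of $X_P$. Thus
\[
\{\gamma \in X_P(k[[t]]) \mid (f_P \circ \gamma)'(0) = 0\}
\]
is a cylinder of codimension $\dim G - \md P$ in the arc space of $X_P$. The
same holds for $P'$.

Let $\lf^\circ$ be the set of elements of $\lf$ acting invertibly on $\gg/\lf$.
Then $G \ast_L \lf^\circ$ is a common open subset of $X_P$ and $X_{P'}$. Let $X$
be a resolution of its closure in $X_P \times_\gg X_{P'}$, so that $X$ maps
properly and birationally to both factors. The ramification divisor of $f_P$
is defined by the function $g \ast Y \mapsto \det(\ad Y|_{\gg/\pp})$. On
$\lf$, the functions for $P$ and $P'$ agree up to sign, because $\gg/\pp$ and
$\gg/\pp'$ each involve one root out of every pair $\pm\alpha$ outside $L$.
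The chain rule now gives $K_{X/X_P} = K_{X/X_{P'}}$.

The two cylinders have the same preimage in the arc space of $X$. By the change
of variables formula of Kontsevich and Denef--Loeser \cite[Lem.~3.3]{DL}, the
motivic measure of either cylinder is the integral over this preimage of
$\mathbb L^{-e}$, where $e$ is the order of contact with the relative canonical
divisor. So the measures are equal, and hence so are the codimensions.
\end{proof}

\subsection{Cocharacters of Height at Most Six}

\begin{defn}
Let $\nu$ be a dominant cocharacter with $\htt(\nu) \leqslant 6$. We put
$\gg_\nu := \gg(1,\nu) \oplus \gg(-5,\nu)$ and
\[
r(\nu) := \dim \chi(\gg_\nu), \qquad
s(\nu) := r(\nu) + |\{\alpha \in \Psi^+ \mid \langle\alpha,\nu\rangle \in \{0,6\}\}|.
\]
\end{defn}

\begin{rem}\label{rem:r}
Let $\zeta$ be a primitive sixth root of unity. Then $\gg_\nu$ is the
$\zeta$-eigenspace of $\Ad\nu(\zeta)$. Hence $\chi_i$ vanishes on $\gg_\nu$
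unless $6 \mid d_i$, and $r(\nu)$ is at most the number of degrees divisible by
$6$. If $\htt(\nu) \leqslant 4$, then $\gg_\nu$ consists of nilpotent elements,
so that $r(\nu) = 0$ and $s(\nu) = N(C_G(\nu))$.
\end{rem}

\subsection{A Residue Lemma}
Let $K$ be an algebraically closed field. On the plane with coordinates $x,y$
we introduce birational coordinates $t,u$ by
\begin{equation}\label{e:coord}
x = t^3u, \qquad y = t^2u, \qquad\text{so that}\qquad
\Delta := x^2 - y^3 = t^6u^2(1-u).
\end{equation}
Let $v$ be the $t$-adic valuation of $K(x,y) = K(u)(t)$ and let $\CO$ be its
valuation ring. A derivation $\delta$ of $K$ is extended to $K(t,u)$ and to
$K((t))$ by letting it act on coefficients.

\begin{lem}\label{lem:res}
Let $\varphi \in \Mat_N(K[x,y])$, and let $g \in \GL_N(K[t])$ satisfy
$g \equiv 1 + tZ \bmod t^2$ with $Z \in \Mat_N(K)$. Suppose that
\begin{itemize}
\item[(i)] $g^{-1}\varphi(t^3,t^2)g$ is strictly upper triangular;
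\item[(ii)] $\det(z - \varphi) = z^N + \sum_{j=1}^N c_jz^{N-j}$ with $v(c_j) > j$
for all $j$.
\end{itemize}
Then $\tr(\varphi(0,0)\,\delta Z) = 0$ for every derivation $\delta$ of $K$.
\end{lem}

\begin{proof}
Let $\CI \subseteq \GL_N(\CO)$ consist of the matrices that are upper triangular
modulo $t$, and let $\CJ \subseteq \Mat_N(\CO)$ consist of those that are
strictly upper triangular modulo $t$. By (ii), $t^{-1}\varphi$ preserves an
$\CO$-lattice and is nilpotent on its reduction. So there is
$h \in \GL_N(K(t,u))$ with $h^{-1}\varphi h \in t\CJ$. Put
$F(h) = \tr(\varphi\,\delta h\,h^{-1})$. For $a \in \CI$ we have
\begin{equation}\label{e:gauge}
F(ha) - F(h) = \tr(h^{-1}\varphi h\;\delta a\,a^{-1}) \in t^2\CO.
\end{equation}
Let $F_1 \in K(u)$ be the coefficient of $t$ in the expansion of $F(h)$ in
$K(u)((t))$. By \eqref{e:gauge}, the rational differential
\[
\omega = \frac{F_1\,du}{u(1-u)}
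\]
depends only on the coset $h\CI$. We compute its residues on $\mathbb P^1$.

Let $p \in K$ and let $A$ be the local ring of $K[t,u]$ at $(t,u-p)$. The
finitely generated $A$-module $A[t^{-1}]^N \cap h\CO^N$ is the intersection of
its localizations at the primes of height one. It is therefore reflexive, and
hence free, as $A$ is regular of dimension two. A basis gives
$h_p \in \GL_N(A[t^{-1}])$ with $h_p^{-1}h \in \GL_N(\CO)$. Every element of
$\GL_N(K(u))$ is the product of an element of $\GL_N(K[u]_{(u-p)})$ and an upper
triangular matrix. So after a change of basis we have $h_p \in h\CI$. Now
$F(h_p) \in A[t^{-1}]$, whence $F_1$ is regular at $p$. Also,
$t^{-1}h_p^{-1}\varphi h_p$ has entries in $A[t^{-1}] \cap \CO = A$ and is
strictly upper triangular modulo $t$.

For $p = \infty$ we argue in the same way with the coordinates $t' = tu$ and
$u' = u^{-1}$, in which $x = t'^3u'^2$ and $y = t'^2u'$. The coefficient of $t'$
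in $F(h)$ is $F_1' = F_1/u$. It is regular at $u' = 0$, and
$\omega = F_1'\,du'/(u'(1-u'))$. The residue theorem thus gives
\begin{equation}\label{e:sum}
F_1(0) - F_1(1) + F_1'(\infty) = 0.
\end{equation}

Let $p \in \{0,1\}$, and let $\eta \in \GL_N(K((t)))$ and $\psi$ be the
restrictions of $h_p$ and $\varphi$ to the line $u = p$. Restriction commutes
with $\delta$, so $F_1(p)$ is the coefficient of $t$ in
$\tr(\psi\,\delta\eta\,\eta^{-1})$. For $p = 1$ we have $\psi = \varphi(t^3,t^2)$
and we put $\gamma = g$. For $p = 0$ we have $\psi = \varphi(0,0)$ and we put
$\gamma = 1$. In both cases $\gamma^{-1}\psi\gamma$ is strictly upper triangular,
by (i). By the Iwasawa and Bruhat decompositions, $\eta = \gamma b\sigma a$,
where $b \in \GL_N(K((t)))$ is upper triangular, $\sigma$ is a permutation
matrix, and $a \in \GL_N(K[[t]])$ is upper triangular modulo $t$. Then
\[
\tr(\psi\,\delta\eta\,\eta^{-1}) = \tr(\psi\,\delta\gamma\,\gamma^{-1})
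+ \tr(\gamma^{-1}\psi\gamma\;\delta b\,b^{-1})
+ \tr(\eta^{-1}\psi\eta\;a^{-1}\delta a).
\]
The second term is zero and the third lies in $t^2K[[t]]$. Hence $F_1(0) = 0$
and $F_1(1) = \tr(\varphi(0,0)\,\delta Z)$. On the line $u' = 0$ the matrix
$\varphi$ is again the constant $\varphi(0,0)$, so the argument for $p = 0$ also
gives $F_1'(\infty) = 0$. Now apply \eqref{e:sum}.
\end{proof}

\section{The Determination of the Modality}\label{s:main}

\subsection{Families with Unipotent Stabilizers}\label{sub:unip}
In this subsection $G$ is semisimple of adjoint type, $\nu$ is a dominant
cocharacter with $\htt(\nu) \leqslant 6$, and $P$ is a standard parabolic
subgroup with $L \subseteq C_G(\nu)$. Put
\[
\Sigma = \{\alpha \in \Psi(\pp_u) \mid \langle\alpha,\nu\rangle \in \{0,6\}\},
\qquad\text{so that}\qquad |\Sigma| + r(\nu) = s(\nu) - N(L).
\]
We identify $\gg/\pp$ with the opposite nilradical as a vector space, and its
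dual with $\pp_u$ by means of the Killing form $(\,,)$.

Let $\CZ \subseteq \gg/\pp$ be an irreducible locally closed $P$-stable subset
all of whose orbits have dimension $j$. Assume that no stabilizer of a point of
$\CZ$ contains a non-trivial torus. Let $K$ be an algebraic closure of $k(\CZ)$
and let $Z \in \CZ(K)$ be the generic point. For the rest of the subsection we
extend scalars to $K$. The tangent space $T_Z\CZ$ consists of the vectors
$\delta Z$, where $\delta$ runs over the $k$-derivations of $K$. We wish to
bound the dimension of
\[
E = (T_Z\CZ/\pp\cdot Z)^*, \qquad \dim E = \dim\CZ - j.
\]
The annihilator of $\pp\cdot Z$ is $\cc = \{X \in \pp_u \mid [Z,X] \in \pp_u\}$,
and restriction to $T_Z\CZ$ maps $\cc$ onto $E$.

We use the coordinates \eqref{e:coord} and put $q = 1-u$. For
$\varphi \in \gg[x,y]$ let
\[
\tilde\varphi = \exp(-t\ad Z)\,\varphi(t^3u,t^2u) \in \gg[t,q].
\]
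The map $\varphi \mapsto \tilde\varphi$ is a homomorphism of Lie algebras. If
$X = \varphi(0,0)$, then $\tilde\varphi \equiv X - t[Z,X] \bmod t^2$.
Conversely, for every $X \in \gg$ there is $\varphi \in \gg[x,y]$ with
\begin{equation}\label{e:ext}
\varphi(0,0) = X \qquad\text{and}\qquad \tilde\varphi \equiv X - t[Z,X] \bmod q.
\end{equation}
For $\exp(t\ad Z)(X - t[Z,X])$ has no term of degree one in $t$, and so lies in
$\gg[t^3,t^2]$.

Consider the Lie algebras
\[
\nn = \pp_u[t] + q\,\gg[t,q], \qquad
\nn' = \bigoplus_{l \geqslant 0,\ i+6l \geqslant 1} q^l\,\gg(i,\nu)[t].
\]
Give $q^l\gg(i,\nu)[t]$ the weight $i+6l$. By our assumptions on $\nu$, all
weights of $\nn$ are non-negative, and $\nn'$ is the ideal of $\nn$ spanned by
the terms of positive weight. Let $\CH$ and $\CH'$ be the spaces of all
$\varphi \in \gg[x,y]$ with $\tilde\varphi \in \nn$ and $\tilde\varphi \in \nn'$,
respectively. By the previous paragraph, evaluation at the origin maps $\CH$
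onto $\cc$. We obtain a surjective $K$-linear map $\pi : \CH \to E$.

\begin{lem}\label{lem:codim}
The codimension of $\pi(\CH')$ in $E$ is at most $|\Sigma|$.
\end{lem}

\begin{proof}
Choose $h$ in the centre of $\lf$ with $\alpha(h) \neq 0$ for all
$\alpha \in \Psi(\pp_u)$. The kernel of the map $\pp \to \gg/\pp$,
$A \mapsto A\cdot Z$, consists of nilpotent elements, so it is orthogonal to
$h$. Hence $h$ lies in the image of the transposed map
$\pp_u \to \gg/\pp_u$. In other words, there is $Y_0 \in \pp_u$ with
$[Z,Y_0] \in h + \pp_u$. By \eqref{e:ext} there is $Y \in \gg[x,y]$ with
\[
Y(0,0) = Y_0, \qquad \tilde Y \in -th + \nn.
\]
In particular, $\ad Y$ preserves $\CH$ and $\CH'$.

We claim that $\pi([Y,\CH]) = 0$. Applying $\delta$ to the relation
$[Y_0,Z] \in \pp$ gives $[Y_0,\delta Z] \in [\pp,Z] + \pp$. So for $X \in \cc$
we get $([Y_0,X],\delta Z) = -(X,[Y_0,\delta Z]) = 0$, as claimed. It thus
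suffices to show that the cokernel of $\ad Y$ on $\CH/\CH'$ has dimension at
most $|\Sigma|$.

The $K[t]$-module $\nn/\nn'$ is free, with one basis vector for each
$\alpha \in \Sigma$. This is the root vector $e_\alpha$ if
$\langle\alpha,\nu\rangle = 0$, and it is $qe_{-\alpha}$ if
$\langle\alpha,\nu\rangle = 6$. Grade $\gg[t,q]$ by the heights of the roots,
giving $t$ degree $0$ and $q$ a degree larger than all heights. Then $\nn$ lies
in positive degrees. So if the basis is ordered by degree, $\ad\tilde Y$ is
triangular on $\nn/\nn'$, with diagonal entries $\mp\alpha(h)t$.

Consequently, the subspace $\CH/\CH'$ of $\nn/\nn'$ has an $\ad Y$-stable
filtration with $|\Sigma|$ steps. Each successive quotient is a $K$-subspace
of $K[t]$, on which $\ad Y$ acts as a non-zero multiple of $t$. Such a subspace
is an ideal of $K[t]$, and the cokernel of $t$ on it has dimension at most $1$.
Adding these contributions proves the lemma.
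\end{proof}

\begin{lem}\label{lem:dim}
We have $\dim\pi(\CH') \leqslant r(\nu)$.
\end{lem}

\begin{proof}
Let $\varphi \in \CH'$ and substitute $q = z^6$. Then
$\Ad(\nu(z))\tilde\varphi \equiv z\varphi_1 \bmod z^2$ for some
$\varphi_1 \in \gg_\nu[t]$. Therefore
\[
\chi_i(\varphi) = \chi_i(\tilde\varphi) \equiv z^{d_i}\chi_i(\varphi_1)
\bmod z^{d_i+1}.
\]
The line $q = 0$ is the strict transform of the cusp $\Delta = 0$, so it follows
that $\chi_i(\varphi) = \Delta^{\lceil d_i/6\rceil}f_i$ with $f_i \in K[x,y]$.
If $6 \mid d_i$, then \eqref{e:coord} also gives
$f_i(t^3,t^2) = \chi_i(t^{-1}\varphi_1)$.

Let $f(\varphi) \in K^\ell$ have $i$th coordinate $f_i(0,0)$ if $6 \mid d_i$,
and $0$ otherwise. In view of Remark \ref{rem:r}, $f(\varphi)$ is the limit of
$\chi(t^{-1}\varphi_1(t))$ as $t \to 0$. So it lies in the closure of
$\chi(\gg_\nu)$.

Suppose that $f(\varphi) = 0$. Since $v(\Delta) = 6$, we then have
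$v(\chi_i(\varphi)) > d_i$ for all $i$. The coefficients of the characteristic
polynomial of $\ad\varphi$ are weighted homogeneous polynomials in the
$\chi_i(\varphi)$, so $\ad\varphi$ satisfies condition (ii) of
Lemma \ref{lem:res}. It satisfies (i) with $g = \exp(t\ad Z)$, if we use a
$k$-basis of $\gg$ in which $\ad\bb$ is upper triangular. Hence
$(\varphi(0,0),\delta Z) = 0$ for all $\delta$, that is, $\pi(\varphi) = 0$.

Now choose a subspace $W \subseteq \CH'$ which $\pi$ maps isomorphically onto
$\pi(\CH')$. Then $f$ is a morphism from $W$ to a variety of dimension $r(\nu)$,
and its fibre over $0$ is $\{0\}$. Thus $\dim W \leqslant r(\nu)$.
\end{proof}

\subsection{The Upper Bound}

\begin{thm}\label{thm:upper}
Let $G$ be connected reductive and let $\nu$ be a dominant cocharacter with
$\htt(\nu) \leqslant 6$. If a Levi subgroup $L$ of $P$ is conjugate to a
subgroup of $C_G(\nu)$, then
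\[
\md P \leqslant s(\nu) - N(L).
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:assoc} we may assume that $P$ is standard and
$L \subseteq C_G(\nu)$. We prove $\md(P:\gg/\pp) \leqslant |\Sigma| + r(\nu)$ by
induction on $|\Psi|$, the case of a torus being trivial. Neither side changes
when $G$ is replaced by its adjoint quotient, so let $G$ be adjoint.

Let $X \subseteq \gg/\pp$ be the set of points whose stabilizer contains a
non-trivial torus. It is the union of the sets $P\cdot(\hh/\pp\cap\hh)$, where
$H$ runs over the finitely many proper Levi subgroups of $G$ containing $T$.
By Lemma \ref{lem:torus} and \eqref{e:dual}, the modality of $P$ on such a set is
$\md(P \cap H)$. On passing from $G$ to $H$ the set $\Sigma$ can only shrink.
Nor does $r(\nu)$ increase, since $\hh_\nu \subseteq \gg_\nu$ and
$\hh/\!\!/H \to \gg/\!\!/G$ is finite. So the induction hypothesis gives the
bound on $X$.

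The complement of $X$ is a finite union of sets $\CZ$ as in
Subsection \ref{sub:unip}. For each of them, Lemmas \ref{lem:codim} and
\ref{lem:dim} give $\dim\CZ - j = \dim E \leqslant |\Sigma| + r(\nu)$.
\end{proof}

Together with Proposition \ref{prop:lower}, this yields exact values.

\begin{cor}\label{cor:exact}
Let $G$ be of one of the types in Table \ref{t:m}, and let $\nu$ be dominant.
\begin{itemize}
\item[(i)] If $\htt(\nu) \leqslant 6$, $s(\nu) = m(G)$ and $L$ is conjugate to a
subgroup of $C_G(\nu)$, then $\md P = m(G) - N(L)$.
\item[(ii)] If $\htt(\nu) \leqslant 4$ and $L$ contains a conjugate of
$C_G(\nu)$, then $\md P = 0$.
\end{itemize}
In both cases \eqref{e:main} holds.
\end{cor}

\begin{proof}
Part (i) is immediate. In (ii), $P$ contains a parabolic subgroup whose Levi
subgroup is conjugate to $C_G(\nu)$. That subgroup has modality $0$, by
Theorem \ref{thm:upper} and Remark \ref{rem:r}. So $\md P = 0$, and
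Proposition \ref{prop:lower} forces $m(G) \leqslant N(L)$.
\end{proof}

\subsection{The Symplectic and Orthogonal Groups}
Let $G = G_n$ be one of $\SO_{2n+1}$, $\SP_{2n}$ ($n \geqslant 2$) or $\SO_{2n}$
($n \geqslant 4$). In this subsection and in Section \ref{s:appl}, $G_d$ denotes
the group of rank $d$ in the same series. Put
\begin{equation}\label{e:abcd}
a = \Big\lfloor\frac n6\Big\rfloor, \quad
b = \Big\lfloor\frac{n+1}3\Big\rfloor, \quad
c = \Big\lfloor\frac{n+2}3\Big\rfloor, \quad
d = \Big\lfloor\frac{n+3}6\Big\rfloor.
\end{equation}
These numbers add up to $n$, so
$M_n := \GL_a \times \GL_b \times \GL_c \times G_d$ is a Levi subgroup of $G$.

\begin{thm}\label{thm:class}
Suppose that a Levi subgroup $L$ of $P$ is conjugate to a subgroup of $M_n$.
Then
\[
\md P = m(G) - N(L),
\]
except possibly in type $D_n$ with $n \equiv 1 \bmod 6$, where $\md P$ is either
this number or one more.
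\end{thm}

\begin{proof}
The cocharacter $\nu = (3^a,2^b,1^c,0^d)$ is dominant of height at most $6$, and
$C_G(\nu) = M_n$. Reducing weights modulo $6$ grades the natural module as
$\bigoplus_{i \in \ZZ/6}V_i$, where $V_3$ is non-degenerate of dimension $2a$.
An element $X \in \gg_\nu$ maps $V_i$ to $V_{i+1}$. So its characteristic
polynomial is determined by that of $X^6|_{V_3}$, and $r(\nu) \leqslant 2a$.
In type $C_n$ the operator $X^6|_{V_3}$ is self-adjoint for a symplectic form.
Its characteristic polynomial is then a square, and $r(\nu) \leqslant a$.

The number of positive roots of degree $0$ or $6$ is $\binom b2 + \binom c2$
plus $a(a-1) + d^2$, $a^2 + d^2$ or $a(a-1) + d(d-1)$, in types $B_n$, $C_n$ and
$D_n$, respectively. Hence
\[
s(\nu) \leqslant a^2 + a + \binom b2 + \binom c2 + d^2
\]
in types $B_n$ and $C_n$, and in type $D_n$ we may subtract $d$ from the right
hand side. For $n = 6a + e$ with $0 \leqslant e \leqslant 5$, the right hand
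side equals
\[
6a^2 + (2e-1)a + \lfloor e(e-1)/6\rfloor = \lfloor n(n-1)/6\rfloor.
\]
Subtracting $d$ leaves $\lfloor n(n-2)/6\rfloor$ if $e \neq 1$, and one more if
$e = 1$. The result follows from Theorem \ref{thm:upper} and
Proposition \ref{prop:lower}.
\end{proof}

\subsection{The Exceptional Groups}
For each coweight $\nu$ in Table \ref{t:nu} we list the type of $C_G(\nu)$. In
$E_7$ there are two classes of Levi subgroups of type $A_5$. We write $A_5''$
for the one with simple roots $\alpha_2,\alpha_4,\alpha_5,\alpha_6,\alpha_7$,
and $A_5'$ for the other.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\centering
\begin{tabular}{|c|ll|ll|}
\hline
$G$ & \multicolumn{2}{c|}{(i) $s(\nu) = m(G)$}
& \multicolumn{2}{c|}{(ii) further $\nu$ with $\htt(\nu) \leqslant 4$}\\
\hline
$G_2$ & $\varpi_1$ & $A_1$ & &\\
      & $\varpi_2$ & $\tilde A_1$ & &\\
\hline
$F_4$ & $\varpi_2$ & $\tilde A_2 + A_1$ & $\varpi_1+\varpi_4$ & $B_2$\\
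      & $\varpi_3$ & $A_2 + \tilde A_1$ & &\\
\hline
$E_6$ & $\varpi_4+\varpi_6$ & $A_2+2A_1$ & $\varpi_1+\varpi_2+\varpi_6$ & $A_3$\\
      & & & $\varpi_4$ & $2A_2+A_1$\\
\hline
$E_7$ & $\varpi_4$ & $A_3+A_2+A_1$ & $\varpi_5+\varpi_7$ & $A_4+A_1$\\
      & & & $\varpi_1+\varpi_6$ & $D_4+A_1$\\
      & & & $\varpi_2+\varpi_7$ & $A_5'$\\
      & & & $\varpi_3$ & $A_5+A_1$\\
      & & & $\varpi_6+\varpi_7$ & $D_5$\\
\hline
$E_8$ & $\varpi_5$ & $A_4+A_3$ & $\varpi_3$ & $A_6+A_1$\\
      & $\varpi_4$ & $A_4+A_2+A_1$ & $\varpi_6$ & $D_5+A_2$\\
      & $\varpi_1+\varpi_6$ & $D_4+A_2$ & $\varpi_2$ & $A_7$\\
      & $\varpi_3+\varpi_8$ & $A_5+A_1$ & $\varpi_1+\varpi_8$ & $D_6$\\
      & & & $\varpi_7$ & $E_6+A_1$\\
\hline
\end{tabular}
\medskip
\caption{Coweights and their centralizers.}\label{t:nu}
\end{table}

The height of $\nu$ is its value on the highest root. It is at most $4$ for all
entries except the four in column (i) for $E_8$. In the other types,
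Remark \ref{rem:r} therefore confirms that $s(\nu) = m(G)$ in column (i).

\begin{lem}\label{lem:e8}
The four coweights of $E_8$ in column (i) satisfy $s(\nu) = 20$.
\end{lem}

\begin{proof}
Theorem \ref{thm:upper} and Proposition \ref{prop:lower}, applied to $B$, give
$s(\nu) \geqslant 20$. The coweight $\varpi_5$ has height $5$, and four degrees
of $E_8$ are divisible by $6$. So $s(\varpi_5) \leqslant 16 + 4$.

The other three coweights have height $6$. Let $R = C_G(\nu(\zeta))^\circ$, so
that $s(\nu) = N(R) + r(\nu)$ and $r(\nu) \leqslant \dim\gg_\nu/\!\!/R$. The
group $R$ and its module $\gg_\nu$ are read off from the extended Dynkin
diagram, see \cite[\S8]{Vi1}. We describe $\gg_\nu$ up to duals of the factors.

For $\nu = \varpi_4$, the group $R$ has type $A_5+A_2+A_1$ and
$\gg_\nu = k^6 \otimes k^3 \otimes k^2$. The $\SL_6$-invariants are generated by
a determinant. Thus $s(\nu) \leqslant 19 + 1$.

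For $\nu = \varpi_1+\varpi_6$, the group $R$ has type $D_4+A_3$ and
$\gg_\nu = S \oplus (k^8 \otimes k^4)$, where $k^8$ is the vector module and $S$
is a half-spin module of $\Spin_8$. On the second summand, a generic orbit of
$\Spin_8 \times \SL_4$ has codimension $1$, and the connected stabilizer is
isogenous to $\SO_4 \times \SO_4$. This group acts on $S = k^4 \oplus k^4$ with
generic orbits of codimension $2$. So the invariants of the derived group of
$R$ have transcendence degree at most $3$. The central torus of $R$ scales the
invariant quadratic form on $S$ non-trivially. Thus $s(\nu) \leqslant 18 + 2$.

For $\nu = \varpi_3+\varpi_8$, the group $R$ has type $A_5+2A_1$ and
$\gg_\nu = (k^2 \otimes \Lambda^2k^6) \oplus (k^6 \otimes k^2)$, with one factor
$\SL_2$ acting on each summand. A generic element of the first summand is a
pencil of alternating forms splitting into three planes. Its orbit under
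$\SL_2 \times \SL_6$ has codimension $1$ and connected stabilizer $\SL_2^3$. The
latter acts on the second summand with generic orbits of codimension $3$. So
the invariants of the derived group have transcendence degree at most $4$. The
central torus scales the discriminant of the Pfaffian of the pencil
non-trivially. Thus $s(\nu) \leqslant 17 + 3$.
\end{proof}

\begin{thm}\label{thm:exc}
Let $G$ be simple of exceptional type, and let $P$ be a parabolic subgroup of
$G$ with Levi subgroup $L$. If $(G,L)$ occurs in Table \ref{t:exc}, then
$\md P$ is given there. In all other cases,
\[
\md P = \max\{m(G) - N(L),\, 0\}.
\]
\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\centering
\begin{tabular}{|c|c|ccc|cccc|}
\hline
$G$ & $E_6$ & \multicolumn{3}{c|}{$E_7$} & \multicolumn{4}{c|}{$E_8$}\\
\hline
$L$ & $2A_2$ & $A_4$ & $D_4$ & $A_5''$ & $D_5$ & $D_5+A_1$ & $A_6$ & $E_6$\\
$\md P$ & $1$ & $1$ & $1$ & $1$ & $3$ & $2$ & $1$ & $1$\\
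\hline
\end{tabular}
\medskip
\caption{The eight exceptions.}\label{t:exc}
\end{table}

\begin{proof}
Inspection of the subdiagrams of the Dynkin diagram shows that each Levi
subgroup not in Table \ref{t:exc} has, up to conjugacy, one of two properties.
Either it lies in a group in column (i) of Table \ref{t:nu}, or it contains a
group $C_G(\nu)$ of that table with $\htt(\nu) \leqslant 4$. In $E_7$, the first
alternative covers all types containing neither $A_4$ nor $D_4$, including both
classes of $3A_1$ and of $A_3+A_1$. In $E_8$, it covers all types with
$N(L) \leqslant 16$. Corollary \ref{cor:exact} settles all these cases.

For the eight exceptions, the upper bounds follow from Theorem \ref{thm:upper}.
In the order of Table \ref{t:exc}, we take $C_G(\nu)$ of type
\[
2A_2+A_1,\ \ A_4+A_1,\ \ D_4+A_1,\ \ A_5+A_1,\ \
D_5+A_2,\ \ D_5+A_2,\ \ A_6+A_1,\ \ E_6+A_1.
\]

The lower bounds come from Corollary \ref{cor:levi} and
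Proposition \ref{prop:lower}. In the cases $(E_6,2A_2)$, $(E_7,A_5'')$ and
$(E_8,E_6)$, the weighted Dynkin diagrams in \cite[\S13.1]{Ca} show that $L$ is
the centralizer of a cocharacter associated to the nilpotent orbit $D_4$. This
cocharacter is regular in a Levi subgroup $H \supseteq T$ of type $D_4$. So
$P \cap H$ is a Borel subgroup of $H$, and $\md P \geqslant m(D_4) = 1$.

In the remaining five cases let $\beta$ be a root of the largest simple factor
of $L$, and let $H$ be the Levi subgroup whose roots are those orthogonal to
$\beta$. In $E_7$ the group $H$ has type $D_6$, with $m(D_6) = 4$. For $L$ of
type $A_4$ or $D_4$, the type of $L \cap H$ is $A_2$ or $3A_1$, so
$\md P \geqslant 4-3$. In $E_8$ the group $H$ has type $E_7$. For $L$ of type
$D_5$, $D_5+A_1$ or $A_6$, the type of $L \cap H$ is $A_3+A_1$, $A_3+2A_1$ or
$A_4$. This gives the lower bounds $10-7$, $10-8$ and, by the case just
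treated, $1$.
\end{proof}

\section{Applications and Complements}\label{s:appl}

\subsection{Almost All Parabolic Subgroups of a Classical Group}
The hypothesis of Theorem \ref{thm:class} holds as soon as $L$ has enough
blocks of size one and its classical factor is not too large.

\begin{cor}
Let $L = \GL_{n_1} \times \cdots \times \GL_{n_l} \times G_r$ be a Levi subgroup
of $P \subseteq G_n$. Suppose that $r \leqslant (n+3)/6$ and that at least
$4\max_i n_i$ of the $n_i$ are equal to $1$. Then
\[
\md P =
\begin{cases}
\lfloor n(n-1)/6\rfloor - \sum_i\binom{n_i}2 - r^2
& \text{in types $B_n$ and $C_n$},\\[1mm]
\lfloor n(n-2)/6\rfloor - \sum_i\binom{n_i}2 - r(r-1)
& \text{in type $D_n$, $n \not\equiv 1 \bmod 6$}.
\end{cases}
\]
The proportion of the $2^n$ standard parabolic subgroups that satisfy the
hypotheses tends to $1$ as $n \to \infty$.
\end{cor}

\begin{proof}
With the notation \eqref{e:abcd}, we have to distribute the $n_i$ among four
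boxes of sizes $a$, $b$, $c$ and $d-r$. Place those larger than $1$ first, one
at a time. At each step the total free space is at least $4\max_i n_i$, so some
box has room. The blocks of size one fill the rest. Thus $L$ is conjugate into
$M_n$, in type $D_n$ possibly after a graph automorphism, and
Theorem \ref{thm:class} applies.

Now choose a set of simple roots uniformly at random. With probability tending
to $1$, both $r$ and $\max_i n_i$ are at most $3\log_2 n$, while the number of
blocks of size one exceeds $n/5$.
\end{proof}

\subsection{Levi Subgroups with Large Factors}
For classical groups, \eqref{e:main} fails in infinite families, and our bounds
remain sharp on many of them.

\begin{prop}
Let $P \subseteq G_n$ have a Levi subgroup $L \subseteq M_n$, where
$n \not\equiv 1 \bmod 6$ in type $D_n$. Increase arbitrarily the ranks of those
factors among $\GL_b$, $\GL_c$, $G_d$ of $M_n$ which are contained in $L$. If
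$P' \subseteq G_{n'}$ is a parabolic subgroup with the resulting Levi subgroup,
then $\md P' = m(G_n) - N(L)$.
\end{prop}

\begin{proof}
Make the same changes to $b$, $c$, $d$ in $\nu = (3^a,2^b,1^c,0^d)$. Neither
$|\Sigma|$ nor the bound for $r(\nu)$ in the proof of Theorem \ref{thm:class} is
affected. So Theorem \ref{thm:upper} gives $\md P' \leqslant m(G_n) - N(L)$.
The reverse inequality follows from Corollary \ref{cor:levi}, with
$H = \GL_1^{n'-n} \times G_n$.
\end{proof}

\subsection{The Remaining Cases}\label{sub:open}
Theorem \ref{thm:upper} holds for every reductive group, but it is not always
sharp. For a Borel subgroup of $\GL_7$, whose modality is $1$ by \cite{BH}, it
only gives the bound $2$. In types $B_n$, $C_n$ and $D_n$, the results above
leave open the Levi subgroups whose blocks cannot be grouped as required, as
well as the ambiguity by one in type $D_n$ with $n \equiv 1 \bmod 6$. Finally,
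our arguments use generic smoothness and resolution of singularities, and we
make no claim in positive characteristic.

\end{document}
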